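\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb,mathrsfs,mathtools}
\usepackage[hmargin=1in,vmargin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{cite}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathscr{C}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\uloc}{\mathrm{uloc}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\p}{\partial}
\newcommand{\lec}{\lesssim}
\newcommand{\gec}{\gtrsim}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
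\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{A short proof of existence of suitable weak solutions to the 3D~Navier-Stokes equations for non-decaying initial data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\CC$ be a cover of $\R^3$ by balls of radius at least $1$ in which every ball meets a bounded number of balls, all of size comparable to its own. Balakrishna, Kukavica, and O\.za\'nski proved local existence of suitable weak solutions for data in the associated Morrey-type space, provided that the radii either grow linearly or are $O(|x|^{1-\epsilon})$. We give a short proof of their theorem which needs neither growth condition. The initial datum is left unchanged, and $u\otimes u$ is replaced by a globally Lipschitz function of $u$ with compact support in space. The approximate problem is solved by one contraction in $L^2$, and one passage to the limit gives the solution.
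\end{abstract}

\section{Introduction}

We study the Cauchy problem for the incompressible Navier-Stokes equations
\begin{equation}\label{nse}
\begin{split}
\p_t u-\Delta u+\dv(u\otimes u)+\nabla p&=0,\\
\dv u&=0
\end{split}
\end{equation}
in $\R^3\times(0,T)$, with an initial velocity $u_0$ which need not decay at infinity. Weak solutions with $u_0\in L^2$ go back to Leray~\cite{L}. Lemari\'e-Rieusset~\cite{LR} treated $u_0\in L^2_{\uloc}$, using the local energy inequality of \cite{CKN} in place of the global one; see also Kikuchi and Seregin~\cite{KS} and Kwon and Tsai~\cite{KwT}. Data whose energy is measured on balls that grow with the distance from the origin were considered in \cite{BK,BKT,CW,BCT}. Recently, Balakrishna, Kukavica, and O\.za\'nski~\cite{BKO} placed these settings in a common framework, which we now recall.

\begin{definition}\label{def_sol}
Let $u_0\in L^2_{\loc}(\R^3)$ be divergence-free. A pair $(u,p)$ is a \emph{local energy solution} on $(0,T)$ with initial datum $u_0$ if the following hold.
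\begin{enumerate}
\item[(i)] $u\in L^\infty(0,T;L^2_{\loc})$ and $\nabla u\in L^2_{\loc}(\R^3\times[0,T])$.
\item[(ii)] $p\in L^{3/2}_{\loc}(\R^3\times(0,T))$, and \eqref{nse} holds in the sense of distributions.
\item[(iii)] $u$ is weakly continuous from $[0,T)$ to $L^2(B)$ for every ball $B$, and $u(0)=u_0$.
\item[(iv)] For every non-negative $\phi\in C_c^\infty(\R^3\times[0,T))$ and almost every $t\in(0,T)$,
\begin{equation}\label{lei}
\begin{split}
&\int|u(t)|^2\phi(t)+2\int_0^t\!\!\int|\nabla u|^2\phi\\
&\quad\leq\int|u_0|^2\phi(0)+\int_0^t\!\!\int|u|^2(\p_t\phi+\Delta\phi)+\int_0^t\!\!\int(|u|^2+2p)\,u\cdot\nabla\phi .
\end{split}
\end{equation}
\item[(v)] Each ball $B\subset\R^3$, with center $x_B$, admits sets $B\Subset B^*\Subset B^{**}$ and a function $p_B\in L^{3/2}(0,T)$ such that, almost everywhere in $B^*\times(0,T)$,
\begin{equation}\label{expansion}
\begin{split}
p(x,t)-p_B(t)&=-\frac13|u(x,t)|^2+\mathrm{p.v.}\int_{B^{**}}K_{ij}(x-y)(u_iu_j)(y,t)\dd y\\
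&\quad+\int_{\R^3\setminus B^{**}}\bigl(K_{ij}(x-y)-K_{ij}(x_B-y)\bigr)(u_iu_j)(y,t)\dd y,
\end{split}
\end{equation}
where $K_{ij}(y)=\p_i\p_j(4\pi|y|)^{-1}$.
\end{enumerate}
\end{definition}

\begin{definition}\label{def_cover}
Let $\sigma,\eta\geq1$. A family $\CC$ of closed balls $B$, with radii $r_B\geq1$ and with union $\R^3$, is a \emph{$(\sigma,\eta)$-cover} if
\begin{enumerate}
\item[(i)] no member of $\CC$ meets more than $\sigma$ members of $\CC$, itself included, and
\item[(ii)] $r_B\leq\eta\,r_{B'}$ whenever $B,B'\in\CC$ meet.
\end{enumerate}
The space $M$ consists of all $f\in L^2_{\loc}(\R^3)$ with
\[
\|f\|_M^2\coloneqq\sup_{B\in\CC}\frac1{|B|^{2/3}}\int_B|f|^2<\infty .
\]
\end{definition}

For a time-dependent vector field $u$, we write
\[
\alpha_t[u]\coloneqq\sup_{0\leq s\leq t}\|u(s)\|_M^2,
\qquad
\beta_t[u]\coloneqq\sup_{B\in\CC}\frac1{|B|^{2/3}}\int_0^t\!\!\int_B|\nabla u|^2 .
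\]
The main result of \cite{BKO}, Theorem~1.5 there, gives local existence in $M$ for covers that satisfy one of the two conditions
\begin{equation}\label{growth}
r_B\gec1+|x_B|\quad\text{for all }B\in\CC,
\qquad\text{or}\qquad
r_B\lec|x_B|^{1-\epsilon}\quad\text{for all }B\in\CC,
\end{equation}
where $\epsilon\in(0,1)$. We obtain the same conclusion for all covers.

\begin{theorem}[Local existence in $M$]\label{thm_main}
For all $\sigma,\eta\geq1$ there is $C=C(\sigma,\eta)\geq1$ with the following property. Let $\CC$ be any $(\sigma,\eta)$-cover, let $u_0\in M$ be divergence-free, and set
\begin{equation}\label{time}
T\coloneqq C^{-1}\min\{1,\|u_0\|_M^{-4}\}.
\end{equation}
Then \eqref{nse} has a local energy solution $(u,p)$ on $(0,T)$ with initial datum $u_0$, and
\begin{equation}\label{main_bound}
\alpha_T[u]+\beta_T[u]\leq C\|u_0\|_M^2 .
\end{equation}
\end{theorem}

\begin{remark}
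As in the estimates of \cite{BKO}, there is no external force. We have also corrected three misprints in the statements there. First, (i) is printed with $\nabla u\in L^2_{\uloc}$, although the paragraph after the definition explains that such a bound is not assumed. (It follows from \eqref{main_bound} if the radii are bounded.) Second, the factor $1/3$ in \eqref{expansion} is omitted in the definition; it is forced by $-\Delta p=\p_i\p_j(u_iu_j)$ and appears in \cite[Section~5]{BKO}. Third, the square on the right-hand side of \eqref{main_bound} appears in the proof in \cite[Section~4]{BKO} but not in the statement; it is needed because $\alpha_T[u]\geq\|u_0\|_M^2$.
\end{remark}

\subsection{Examples of covers}

Each of the following covers consists of the balls circumscribed about the cubes of a tiling of~$\R^3$.
\begin{enumerate}
\item[(i)] Congruent cubes give $M=L^2_{\uloc}$, as in~\cite{LR,KwT}.
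\item[(ii)] Cubes of side comparable to $(1+|x|)^\gamma$ give spaces considered in \cite{BCT} when $0<\gamma<1$, and in \cite{BK,BKT,CW} when $\gamma=1$.
\item[(iii)] Tile $\{|x_3|\leq8\}$ by cubes of side $2$, and tile $\{2^k\leq|x_3|\leq2^{k+1}\}$, for $k\geq3$, by cubes of side $2^{k-2}$. Then $r_B\sim1+|x_3|$ for all $x\in B$. Covers of this type are proposed in \cite[Section~1.1]{BKO}. The first condition in \eqref{growth} fails along the plane $x_3=0$, and the second fails along the $x_3$-axis. Thus the existence theorem of \cite{BKO} does not apply to this cover, while Theorem~\ref{thm_main} does.
\end{enumerate}

\subsection{Sketch of the proof of Theorem~\ref{thm_main}}

The construction in \cite{BKO} starts by cutting off $u_0$, which destroys the divergence-free condition. In the first case of \eqref{growth}, this is repaired with a Bogovski\u{\i} operator, and Leray's theorem is applied. In the second case, the divergence is carried through an iteration of linear problems with a retarded, mollified drift. This requires estimates on the divergence, two additional pressure terms, and limits in three parameters.

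We keep $u_0$ and solve instead
\begin{equation}\label{approx}
\begin{split}
&\p_tu_n-\Delta u_n+\dv F_n+\nabla p_n=0,\qquad\dv u_n=0,\qquad u_n(0)=u_0,\\
&F_n\coloneqq Z_n\,\ee^{-|u_n|^2/n}\,u_n\otimes u_n,
\end{split}
\end{equation}
where $Z_n$ is a spatial cutoff at scale $n$. Three features of this system make the proof short.

First, $F_n$ is a globally Lipschitz function of $u_n$ and has compact support. Hence $u_n-\ee^{t\Delta}u_0$ is found by a contraction in $C([0,1];L^2)$, with no smallness condition and no continuation argument.

Second, the nonlinearity is in divergence form and $|F_n|\leq|u_n|^2$ pointwise. Hence $p_n$ obeys the same estimate as the Navier-Stokes pressure.

Third, the only new term in the local energy balance is bounded by $|u_n|^3|\nabla Z_n|$. A ball $B\in\CC$ which reaches the support of $Z_n$ has $r_B\lec n$, so on $B$ this term is no larger than the usual flux term $|u_n|^3/r_B$. We never need it to be small, and this is why \eqref{growth} plays no role.

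Both modifications of the nonlinearity have been used before. Kwon and Tsai~\cite[Section~3]{KwT}, whose construction in $L^2_{\uloc}$ is the closest to ours, keep the datum and insert a spatial cutoff into Leray's mollified nonlinearity. They solve the resulting system in a uniformly local class by means of Oseen kernel estimates, at first on a time interval that shrinks with the mollification parameter. Multiplying $u\otimes u$ by a cutoff function of $|u|$ is a device from the theory of non-Newtonian fluids; see Wolf~\cite{W}, and also \cite{DRW,O}. Our contribution is to combine the two and to show that the combination works for every cover. The a~priori estimate is the standard one of \cite{LR,KS,BK,BKO}. We close it with an integral inequality, as in \cite{BKT,BCT}, so that continuity of $\alpha_t$ and $\beta_t$ is not required.

Section~\ref{sec_prelim} lists the classical facts that we use without proof. Section~\ref{sec_cover} contains the geometry of the cover, and Section~\ref{sec_apriori} the a~priori estimate. In Section~\ref{sec_constr} we solve \eqref{approx} and let $n\to\infty$.

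\section{Notation and preliminaries}\label{sec_prelim}

We fix a $(\sigma,\eta)$-cover $\CC$ and a divergence-free $u_0\in M$. We may assume that $u_0\neq0$ and, after a translation, that some $B_0\in\CC$ is centered at the origin. The constants implicit in $\lec$ depend only on $\sigma$ and $\eta$. Repeated indices are summed, and matrices carry the Frobenius norm. We abbreviate
\[
[g]\coloneqq\sup_{B\in\CC}\frac1{|B|^{2/3}}\int_B|g|,
\]
so that $\|f\|_M^2=[\,|f|^2]$. We denote by $X$ the vector space of all divergence-free fields
\[
u\in C([0,1];L^2_{\loc})\cap L^2(0,1;H^1_{\loc})
\quad\text{with}\quad
\alpha_1[u]+\beta_1[u]<\infty .
\]

We use four classical results.
\begin{enumerate}
\item[(a)] \emph{The Calder\'on-Zygmund theorem} \cite[Chapters~II--III]{St}. The operators
\[
\RR_{ij}f\coloneqq\p_i\p_j(-\Delta)^{-1}f=-\tfrac13\delta_{ij}f+\mathrm{p.v.}\,K_{ij}*f
\]
are bounded on $L^q(\R^3)$ for $1<q<\infty$.
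\item[(b)] \emph{The Gagliardo-Nirenberg inequality.} For any ball $B$, $2\leq q\leq6$, and $\theta=3/2-3/q$,
\[
\|f\|_{L^q(B)}\lec\|f\|_{L^2(B)}^{1-\theta}\bigl(\|\nabla f\|_{L^2(B)}+r_B^{-1}\|f\|_{L^2(B)}\bigr)^{\theta}.
\]
\item[(c)] \emph{The $L^2$ theory of the heat equation} (see, e.g., \cite[Chapter~III, \S1]{T}). If $f\in L^2(0,1;H^{-1})$, then $w(t)=\int_0^t\ee^{(t-s)\Delta}f(s)\dd s$ belongs to $C([0,1];L^2)\cap L^2(0,1;H^1)$ and solves $\p_tw-\Delta w=f$. If $w_1,w_2\in L^2(0,1;H^1)$ have time derivatives in $L^2(0,1;H^{-1})$, then $\int w_1\cdot w_2$ is absolutely continuous in time and obeys the product rule.
\item[(d)] \emph{The Aubin-Lions-Simon lemma} \cite[Corollary~4]{Si}. Let $Y_0\subset Y\subset Y_1$ be Banach spaces, with the first embedding compact, and let $\p_tf_n$ be bounded in $L^{3/2}(0,T;Y_1)$. If $f_n$ is bounded in $L^2(0,T;Y_0)$, then it is precompact in $L^2(0,T;Y)$. If it is bounded in $L^\infty(0,T;Y_0)$, then it is precompact in $C([0,T];Y)$.
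\end{enumerate}

For any ball $B=B(x_B,r_B)$, not necessarily in $\CC$, we set
\[
B^*\coloneqq B\bigl(x_B,(1+\delta)r_B\bigr),\qquad
B^{**}\coloneqq B\bigl(x_B,(1+2\delta)r_B\bigr),\qquad
\text{where }\delta\coloneqq\frac1{10\eta^4}.
\]
Given a matrix field $F$ and $x\in B^*$, let
\begin{equation}\label{G_def}
G^BF(x)\coloneqq\RR_{ij}(1_{B^{**}}F_{ij})(x)+\int_{\R^3\setminus B^{**}}\bigl(K_{ij}(x-y)-K_{ij}(x_B-y)\bigr)F_{ij}(y)\dd y .
\end{equation}
In this notation, \eqref{expansion} reads $p-p_B=G^B(u\otimes u)$.

\section{Properties of \texorpdfstring{$\CC$}{C}}\label{sec_cover}

The following lemma takes the place of the separation of layers in \cite[Lemma~3.1]{BKO}. It rests on the fact that three disjoint large balls cannot all come close to one point.

\begin{lemma}[Neighbors of a ball]\label{lem_neighbors}
Let $B\in\CC$. At most $\sigma^3$ balls $B'\in\CC$ meet $B^{**}$, and each of them satisfies $\eta^{-3}\leq r_{B'}/r_B\leq\eta^3$. In particular, for every $g$,
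\begin{equation}\label{near}
\int_{B^{**}}|g|\lec r_B^2\,[g].
\end{equation}
\end{lemma}

\begin{proof}
If $B'$ meets $B^{**}$, then some closed segment $I$ of length at most $2\delta r_B$ meets both $B$ and~$B'$. Note that a ball of radius at least $\rho$ which meets $I$ contains a ball of radius $\rho$ which meets $I$; it suffices to contract it toward a point of the intersection. Taking $\rho=1$ and recalling that no point lies in more than $\sigma$ members of $\CC$, we see by comparing volumes that only finitely many members meet $I$. They are closed and cover the connected set $I$. Hence there is a chain $B=Q_0,Q_1,\ldots,Q_m=B'$ of members of $\CC$, all meeting $I$, in which consecutive balls intersect. We take $m$ minimal. By Definition~\ref{def_cover}, it is enough to show that $m\leq3$.

Suppose that $m\geq4$. By minimality, $Q_0$, $Q_2$, $Q_4$ are pairwise disjoint. Their radii are at least $\rho\coloneqq\eta^{-4}r_B=10\delta r_B$, so they contain three disjoint balls of radius $\rho$ which meet $I$. Let $z_1,z_2,z_3$ be the positions of their centers relative to the midpoint of $I$. Then $|z_i|\leq\rho+\delta r_B=11\rho/10$, and
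\[
12\rho^2\leq\sum_{i<j}|z_i-z_j|^2=3\sum_i|z_i|^2-\Bigl|\sum_iz_i\Bigr|^2\leq9\Bigl(\frac{11}{10}\Bigr)^2\rho^2<11\rho^2,
\]
which is a contradiction.
\end{proof}

\begin{corollary}[Large scales]\label{cor_large}
Let $B\in\CC$ and $R\geq r_B$. Then
\begin{equation}\label{radius}
r_Q\lec R\qquad\text{for every }Q\in\CC\text{ such that }Q^*\cap B(x_B,R)\neq\emptyset .
\end{equation}
Moreover, for every $g$,
\begin{equation}\label{far}
\int_{B(x_B,R)}|g|\lec R^3[g]
\qquad\text{and}\qquad
\int_{|y-x_B|>R}\frac{|g(y)|}{|y-x_B|^4}\dd y\lec\frac{[g]}R .
\end{equation}
\end{corollary}

\begin{proof}
If $x_B\in Q^{**}$, then $r_Q\leq\eta^3r_B$ by Lemma~\ref{lem_neighbors}. Otherwise $\delta r_Q\leq\dist(x_B,Q^*)\leq R$. This proves \eqref{radius}. Consequently, the balls $Q\in\CC$ which meet $B(x_B,R)$ all lie in $B(x_B,R')$ for some $R'\lec R$. Summing over these balls and using $|Q|\geq1$, we get
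\[
\int_{B(x_B,R)}|g|\leq[g]\sum_Q|Q|^{2/3}\leq[g]\sum_Q|Q|\leq\sigma\,[g]\,|B(x_B,R')|\lec R^3[g].
\]
Therefore, for each $k\geq0$, the shell $2^kR<|y-x_B|\leq2^{k+1}R$ contributes $\lec(2^kR)^{-1}[g]$ to the second integral in \eqref{far}, and we sum over $k$.
\end{proof}

\section{A~priori estimates}\label{sec_apriori}

We state the estimate in a form which applies directly to \eqref{approx}.

\begin{proposition}[A~priori estimate in $M$]\label{prop_apriori}
Let $u\in X$ with $u(0)=u_0$, and let $F$ be a measurable matrix field with $|F|\leq|u|^2$. Suppose that, for all $B\in\CC$ and $t\in[0,1]$,
\begin{equation}\label{ball_energy}
\int_B|u(t)|^2+\int_0^t\!\!\int_B|\nabla u|^2
\lec\int_{B^*}|u_0|^2+\int_0^t\!\!\int_{B^*}\left(|u|^2+\frac{|u|^3+|G^BF|^{3/2}}{r_B}\right).
\end{equation}
Then \eqref{main_bound} holds, with $T$ given by \eqref{time}, for some $C=C(\sigma,\eta)\geq1$.
\end{proposition}

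The proof uses the first part of the next lemma, which is proved in Section~\ref{sec_pressure}. The second part will serve to pass to the limit in the pressure.

\begin{lemma}[Pressure estimate]\label{lem_pressure}
Let $F\in L^{3/2}_{\loc}(\R^3)$ with $[F]<\infty$. If $B\in\CC$, then
\begin{equation}\label{press1}
\|G^BF\|_{L^{3/2}(B^*)}\lec\|F\|_{L^{3/2}(B^{**})}+r_B^2\,[F].
\end{equation}
If $B$ is an arbitrary ball and $B_0\cup B^{**}\subset B(0,R/2)$, then
\begin{equation}\label{press2}
\|G^BF\|_{L^{3/2}(B^*)}\lec\|F\|_{L^{3/2}(B(0,R))}+\frac{r_B^3}{R}\,[F].
\end{equation}
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop_apriori}]
The function $a(t)\coloneqq\|u(t)\|_M^2$ is bounded and lower semicontinuous, since $u\in X$. Fix $B\in\CC$, and set $b(t)\coloneqq r_B^{-2}\int_{B^{**}}|\nabla u(t)|^2$. By \eqref{near},
\[
\int_{B^{**}}|u(t)|^2\lec r_B^2\,a(t)
\qquad\text{and}\qquad
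\int_0^tb\lec\beta_t[u].
\]
We apply \eqref{press1} with $[F]\leq a$, then (b) with $q=3$, and then Young's inequality. Since $r_B\geq1$, this gives
\[
\begin{split}
\frac1{r_B^3}\int_{B^*}\bigl(|u|^3+|G^BF|^{3/2}\bigr)
&\lec\frac1{r_B^3}\int_{B^{**}}|u|^3+a^{3/2}\\
&\lec a^{3/4}b^{3/4}+a^{3/2}
\lec\varepsilon b+\varepsilon^{-3}(a+a^3)
\end{split}
\]
at almost every time, for any $\varepsilon\in(0,1]$. We divide \eqref{ball_energy} by $r_B^2$, insert these bounds, and take the supremum over $B$ in each term on the left to obtain
\[
a(t)+\beta_t[u]\lec a(0)+\varepsilon\beta_t[u]+\varepsilon^{-3}\int_0^t(a+a^3).
\]
As $\beta_t[u]$ is finite, the term $\varepsilon\beta_t[u]$ can be absorbed by fixing a small $\varepsilon=\varepsilon(\sigma,\eta)$. Thus, for some $C_0=C_0(\sigma,\eta)\geq1$,
\[
a(t)+\beta_t[u]\leq E(t)\coloneqq C_0\left(a(0)+\int_0^t(a+a^3)\right),\qquad t\in[0,1].
\]
The function $E$ is continuous, and $E(0)=C_0a(0)>0$. If it reaches the value $2C_0a(0)$, then at the first such time $t$ we have
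\[
a(0)=\int_0^t(a+a^3)\leq t\bigl(2C_0a(0)+8C_0^3a(0)^3\bigr),
\]
whence $t\geq(10C_0^3)^{-1}\min\{1,a(0)^{-2}\}$. With $C\coloneqq10C_0^3$ in \eqref{time}, we conclude that $E\leq2C_0a(0)$ on $[0,T]$, and \eqref{main_bound} follows.
\end{proof}

\subsection{The pressure estimate}\label{sec_pressure}

\begin{proof}[Proof of Lemma~\ref{lem_pressure}]
Let $B$ be any ball. For $z\in B^*$ and $y\notin B^{**}$, we have $|z-y|\geq\frac{\delta}{1+2\delta}|y-x_B|$. Since $|\nabla K_{ij}(z)|\lec|z|^{-4}$, the mean value theorem gives
\[
|K_{ij}(x-y)-K_{ij}(x_B-y)|\lec\frac{r_B}{|y-x_B|^4},\qquad x\in B^*,\ y\notin B^{**}.
\]
Using (a) for the first term in \eqref{G_def}, and $|B^*|^{2/3}\lec r_B^2$ for the second, we get
\[
\|G^BF\|_{L^{3/2}(B^*)}\lec\|F\|_{L^{3/2}(B^{**})}+r_B^3\int_{|y-x_B|>r_B}\frac{|F(y)|}{|y-x_B|^4}\dd y .
\]
If $B\in\CC$, then \eqref{press1} follows from \eqref{far} with $R=r_B$. For \eqref{press2}, we split the last integral at $|y|=R$. By H\"older's inequality, the inner part is $\lec r_B^{-3}\|F\|_{L^{3/2}(B(0,R))}$. In the outer part we have $|y-x_B|\geq|y|/2$, so that this part is $\lec[F]/R$, by \eqref{far} applied to $B_0$.
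\end{proof}

\section{Construction of solutions}\label{sec_constr}

Fix $Z\in C_c^\infty(B(0,2);[0,1])$ with $Z=1$ on $B(0,1)$. For integers $n\geq r_{B_0}$, set $Z_n(x)\coloneqq Z(x/n)$. We solve \eqref{approx} as a finite-energy perturbation of the heat flow of $u_0$.

\subsection{The heat flow}

\begin{lemma}\label{lem_heat}
The field $v(t)\coloneqq\ee^{t\Delta}u_0$ belongs to $X$.
\end{lemma}

\begin{proof}
By \eqref{far}, $\int_{B(0,R)}|u_0|^2$ grows at most polynomially in $R$. Hence $v$ is a well-defined divergence-free solution of the heat equation, and it is the pointwise limit of $v_k\coloneqq\ee^{t\Delta}(1_{B(0,k)}u_0)$.

Fix $B\in\CC$, and let $\omega(y)\coloneqq\ee^{-\dist(y,B)}$. Outside $B^{**}$ we have $\omega(y)\leq\ee^{-\delta|y-x_B|}\lec|y-x_B|^{-4}$, and so \eqref{near} and \eqref{far} give
\begin{equation}\label{weighted_data}
\int|u_0|^2\omega\lec r_B^2\|u_0\|_M^2 .
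\end{equation}
If $f\in L^2$ and $h=\ee^{t\Delta}f$, then $|\nabla\omega|\leq\omega$ implies
\[
\frac{\mathrm d}{\mathrm dt}\int|h|^2\omega+2\int|\nabla h|^2\omega=-\int\nabla|h|^2\cdot\nabla\omega\leq\int\bigl(|h|^2+|\nabla h|^2\bigr)\omega,
\]
and therefore
\begin{equation}\label{weighted_heat}
\int|h(t)|^2\omega+\int_0^t\!\!\int|\nabla h|^2\omega\leq\ee^t\int|f|^2\omega .
\end{equation}
With $h=v_k-v_l$, this shows that $(v_k)$ is a Cauchy sequence in $C([0,1];L^2_{\loc})\cap L^2(0,1;H^1_{\loc})$. Thus $v$ belongs to this space and satisfies \eqref{weighted_heat} with $f=u_0$. Since $\omega=1$ on $B$, we deduce from \eqref{weighted_data} that $\alpha_1[v]+\beta_1[v]\lec\|u_0\|_M^2$.
\end{proof}

\subsection{The truncated system}

\begin{proposition}\label{prop_approx}
The system \eqref{approx} has a solution $u_n\in X$ with $p_n=\RR_{ij}(F_n)_{ij}$. For all $\phi\in C_c^\infty(\R^3\times[0,1])$ and $t\in[0,1]$, it satisfies
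\begin{equation}\label{lee}
\begin{split}
\int|u_n(t)|^2\phi(t)+2\int_0^t\!\!\int|\nabla u_n|^2\phi
&=\int|u_0|^2\phi(0)+\int_0^t\!\!\int|u_n|^2(\p_t\phi+\Delta\phi)\\
&\quad+\int_0^t\!\!\int u_n\cdot\Bigl(2(\tr F_n+p_n)\nabla\phi-H_n\nabla(Z_n\phi)\Bigr),
\end{split}
\end{equation}
where $H_n\coloneqq n\bigl(1-\ee^{-|u_n|^2/n}\bigr)$.
\end{proposition}

\begin{proof}
The map $N(\xi)\coloneqq\ee^{-|\xi|^2/n}\xi\otimes\xi$ is Lipschitz on $\R^3$, with some constant $L=L(n)$. If $w\in C([0,1];L^2)$, then $Z_nN(v+w)\in C([0,1];L^2)$ by Lemma~\ref{lem_heat}. Hence, by (c),
\[
\Phi[w](t)\coloneqq-\int_0^t\ee^{(t-s)\Delta}\,\mathbb P\dv\bigl(Z_nN(v+w)\bigr)(s)\dd s
\]
defines a map of $C([0,1];L^2)$ into itself, where $\mathbb P=\mathrm{Id}+\nabla(-\Delta)^{-1}\dv$ is the Leray projection. By Plancherel's theorem, $\ee^{s\Delta}\mathbb P\dv$ has norm at most $s^{-1/2}$ on $L^2$. In the norm $\sup_t\ee^{-\lambda t}\|w(t)\|_{L^2}$, the Lipschitz constant of $\Phi$ is thus at most
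\[
L\int_0^\infty s^{-1/2}\ee^{-\lambda s}\dd s=L\sqrt{\pi/\lambda},
\]
which is less than $1$ for large $\lambda$. The fixed point $w$ is divergence-free and lies in $L^2(0,1;H^1)$ by (c). Since $|B|\geq1$ for $B\in\CC$, it follows that $w\in X$. Thus $u_n\coloneqq v+w\in X$, and $u_n$ solves \eqref{approx} because $\mathbb P\dv F_n=\dv F_n+\nabla p_n$.

As $F_n,p_n\in C([0,1];L^2)$, we have $\p_tu_n\in L^2(0,1;H^{-1}_{\loc})$, and (c) allows us to test \eqref{approx} with $2u_n\phi$. Only the nonlinear term needs comment. The chain rule gives $H_n\in L^2(0,1;H^1_{\loc})$ and $\p_jH_n=2\ee^{-|u_n|^2/n}u_n\cdot\p_ju_n$. Hence
\[
2\int(F_n)_{ij}\,\p_j\bigl((u_n)_i\phi\bigr)=2\int(\tr F_n)\,u_n\cdot\nabla\phi+\int Z_n\phi\,u_n\cdot\nabla H_n .
\]
Since $\dv u_n=0$, the last integral equals $-\int H_nu_n\cdot\nabla(Z_n\phi)$, and \eqref{lee} follows.
\end{proof}

\subsection{Estimate in \texorpdfstring{$M$}{M}}

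We check that $u_n$ satisfies the hypotheses of Proposition~\ref{prop_apriori}, with constants independent of $n$. From the definitions,
\begin{equation}\label{pointwise}
|F_n|=\tr F_n\leq|u_n|^2\qquad\text{and}\qquad0\leq H_n\leq|u_n|^2 .
\end{equation}
Next, for any ball $B\subset\R^3$, \eqref{G_def} shows that
\begin{equation}\label{pn_local}
p_n-G^BF_n=\int_{\R^3\setminus B^{**}}K_{ij}(x_B-y)(F_n)_{ij}(y,t)\dd y\qquad\text{in }B^*\times(0,1),
\end{equation}
which is a bounded function of $t$ alone. Subtracting such a function from $p_n$ affects neither \eqref{approx} nor \eqref{lee}, since $\dv u_n=0$.

Now let $B\in\CC$, and choose a smooth function $\phi=\phi(x)\in[0,1]$, supported in $B^*$, such that $\phi=1$ on $B$, $|\nabla\phi|\lec r_B^{-1}$, and $|\Delta\phi|\lec r_B^{-2}\leq1$. If $B^*$ does not meet $B(0,2n)$, then $Z_n\phi=0$. If it does, then \eqref{radius}, applied to $B_0$ with $R=2n$, gives $r_B\lec n$, so that $|\nabla Z_n|\lec n^{-1}\lec r_B^{-1}$. In both cases,
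\begin{equation}\label{cutoff}
|\nabla(Z_n\phi)|\lec r_B^{-1}.
\end{equation}
We use this $\phi$ in \eqref{lee}, with $p_n$ replaced by $G^BF_n$. By \eqref{pointwise}, \eqref{cutoff}, and Young's inequality, the last integrand in \eqref{lee} is $\lec r_B^{-1}\bigl(|u_n|^3+|G^BF_n|^{3/2}\bigr)1_{B^*}$. This proves \eqref{ball_energy} for $u_n$ and $F_n$. Proposition~\ref{prop_apriori} now yields
\begin{equation}\label{uniform}
\alpha_T[u_n]+\beta_T[u_n]\leq C\|u_0\|_M^2,
\end{equation}
with $T$ as in \eqref{time} and $C=C(\sigma,\eta)$.

\subsection{The conclusion of the proof of Theorem~\ref{thm_main}}

In this section $B$ denotes an arbitrary ball in $\R^3$, and Sobolev spaces are taken over its interior.

\medskip
\noindent\texttt{Step~1.} Convergence of the velocity.
\medskip

By \eqref{uniform} and the first inequality in \eqref{far}, the sequence $(u_n)$ is bounded in $C([0,T];L^2(B))$ and in $L^2(0,T;H^1(B))$ for every $B$. By (b), it is also bounded in $L^{10/3}(B\times(0,T))$. It then follows from \eqref{pointwise}, \eqref{pn_local}, and \eqref{press2} that
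\[
\p_tu_n=\Delta u_n-\dv F_n-\nabla G^BF_n
\]
is bounded in $L^{3/2}(0,T;W^{-1,3/2}(B))$. The embeddings $H^1(B)\subset L^2(B)\subset W^{-1,3/2}(B)$ are compact. Hence (d) and a diagonal argument give a field $u$ and a subsequence, not relabeled, such that, for every $B$,
\[
u_n\to u\qquad\text{in }L^2(B\times(0,T)),\text{ in }C([0,T];W^{-1,3/2}(B)),\text{ and almost everywhere.}
\]
In view of the bounds above, this implies
\begin{equation}\label{conv_u}
\begin{aligned}
u_n&\to u&&\text{in }L^3(B\times(0,T)),\\
\nabla u_n&\rightharpoonup\nabla u&&\text{in }L^2(B\times(0,T)),\\
u_n(t)&\rightharpoonup u(t)&&\text{in }L^2(B),\text{ for every }t\in[0,T].
\end{aligned}
\end{equation}
Thus $\dv u=0$ and $u(0)=u_0$, and \eqref{main_bound} follows from \eqref{uniform} by weak lower semicontinuity. Being bounded in $L^2(B)$ and continuous in $W^{-1,3/2}(B)$, the map $t\mapsto u(t)$ is weakly continuous in $L^2(B)$. This proves (i) and (iii) of Definition~\ref{def_sol}. Moreover,
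\begin{equation}\label{conv_F}
F_n\to u\otimes u\qquad\text{and}\qquad H_n\to|u|^2\qquad\text{in }L^{3/2}(B\times(0,T)),
\end{equation}
since both sequences converge almost everywhere and, by \eqref{pointwise}, are bounded in $L^{5/3}(B\times(0,T))$.

\medskip
\noindent\texttt{Step~2.} Convergence of the pressure.
\medskip

At every time, $[F_n-u\otimes u]\lec\|u_0\|_M^2$. Since $T\leq1$, \eqref{press2} gives, for all large $R$,
\[
\|G^BF_n-G^B(u\otimes u)\|_{L^{3/2}(B^*\times(0,T))}
\lec\|F_n-u\otimes u\|_{L^{3/2}(B(0,R)\times(0,T))}+\frac{r_B^3}R\|u_0\|_M^2 .
\]
Letting $n\to\infty$ and then $R\to\infty$, we obtain
\begin{equation}\label{conv_G}
G^BF_n\to G^B(u\otimes u)\qquad\text{in }L^{3/2}(B^*\times(0,T)).
\end{equation}
We normalize the pressure by setting $\bar p_n\coloneqq p_n-|B_0|^{-1}\int_{B_0}p_n$. If $B\supset B_0$, then by \eqref{pn_local},
\[
\bar p_n=G^BF_n-\frac1{|B_0|}\int_{B_0}G^BF_n\qquad\text{in }B^*\times(0,T).
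\]
Hence, by \eqref{conv_G}, $\bar p_n$ converges in $L^{3/2}_{\loc}(\R^3\times[0,T])$ to a limit, which we call $p$. For an arbitrary $B$, the functions $\bar p_n-G^BF_n$ do not depend on $x\in B^*$, and they converge to $p-G^B(u\otimes u)$ in $L^{3/2}(B^*\times(0,T))$. This limit is therefore a function $p_B\in L^{3/2}(0,T)$ of time alone, which proves~(v).

\medskip
\noindent\texttt{Step~3.} The equation and the local energy inequality.
\medskip

We write \eqref{approx} and \eqref{lee} with $\bar p_n$ in place of $p_n$. By \eqref{conv_u}, \eqref{conv_F}, and Step~2, every term of \eqref{approx} converges in the sense of distributions to the corresponding term of \eqref{nse}, which proves~(ii).

Finally, let $\phi\in C_c^\infty(\R^3\times[0,T))$ be non-negative, and let $t\in(0,T)$. For large $n$ we have $Z_n\phi=\phi$, so that the last integrand in \eqref{lee} equals
\[
(2\tr F_n-H_n+2\bar p_n)\,u_n\cdot\nabla\phi .
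\]
Locally, the first factor converges to $|u|^2+2p$ in $L^{3/2}$, while $u_n\to u$ in $L^3$. Thus the right-hand side of \eqref{lee} converges to that of \eqref{lei}. By the two weak limits in \eqref{conv_u}, the left-hand side of \eqref{lei} is at most the lower limit of the left-hand side of \eqref{lee}. This proves (iv), in fact for every $t\in(0,T)$, and completes the proof of Theorem~\ref{thm_main}.\qed

\end{document}
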